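\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{nota}[thm]{Notation}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{{\rr^d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\indiq}{\mathbf 1}

\begin{document}

\title[Optimal rates for the empirical measure]
{Optimal rates in Wasserstein distance for the empirical measure of a general law}
\author{Claude}
\date{Autonomous unpublished manuscript}

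\begin{abstract}
We determine, up to constants, the largest expected transport cost of order $p$ between a law on
$\rd$ with a bounded moment of order $q$ and the empirical measure of an $N$-sample, for all
$d\ge1$ and $q>p>0$. In the critical case $p=d/2$, $q>d$, Fournier and Guillin obtained the bound
$N^{-1/2}\log N$ and asked whether it could be improved. The true order is $N^{-1/2}\log N$ if
$d=1$, $N^{-1/2}\sqrt{\log N}$ if $d=2$, and $N^{-1/2}$ if $d\ge3$. In particular, no logarithm is
needed in dimension three or more, however irregular the law is. We also obtain the optimal
expectation and deviation bounds for every prescribed tail.
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Notation}

Fix $d\ge1$ and $p>0$. We write $\cP(E)$ for the set of probability measures on $E\subset\rd$, and
$\mu(f)=\int f\,d\mu$. Given independent random variables $X_1,X_2,\dots$ with law
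$\mu\in\cP(\rd)$, we study the cost $\cT_p(\mu_N,\mu)$, where
$$
\mu_N:=\frac1N\sum_{i=1}^N\delta_{X_i},\qquad
\cT_p(\nu,\mu):=\inf_\xi\int|x-y|^p\,\xi(dx,dy),
$$
and $\xi$ runs over the couplings of $\nu$ and $\mu$. For $p\ge1$, $\cT_p$ is the $p$-th power of
the Wasserstein distance. As in Fournier-Guillin \cite{fg}, we set
$M_q(\mu):=\int|x|^q\mu(dx)$, $\cE_{\alpha,\gamma}(\mu):=\int e^{\gamma|x|^\alpha}\mu(dx)$ and
$$
B_0:=(-1,1]^d,\qquad B_n:=(-2^n,2^n]^d\setminus(-2^{n-1},2^{n-1}]^d\quad(n\ge1).
$$
A \emph{profile} is a probability vector $a=(a_n)_{n\ge0}$ such that $\sum_n2^{pn}a_n<\infty$. We
denote by $\cP_a$ the set of laws such that $\mu(B_n)=a_n$ for all $n$. Our rates involve
$$
\theta:=\min\Big\{\frac12,\frac pd\Big\},\qquad q_*:=\frac p{1-\theta},\qquad
\lambda:=\begin{cases}1&\text{if $(d,p)=(1,1/2)$,}\\ 1/2&\text{if $(d,p)=(2,1)$,}\\
0&\text{in all other cases,}\end{cases}
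$$
and the nonincreasing function
$$
r(t):=(1+t)^{-\theta}\log^\lambda(e+t),\qquad t\ge0.
$$
The positive constants $C,c$ may change from line to line. Unless otherwise stated, they depend
only on $p$ and $d$. We write $A\asymp B$ if $cB\le A\le CB$.

\subsection{Moment estimates}

Theorem 1 of \cite{fg} gives, when $M_q(\mu)\le1$ and $q\neq q_*$, a bound on
$\E[\cT_p(\mu_N,\mu)]$ of order $N^{-\theta}+N^{-(q-p)/q}$, in which the first term is multiplied
by $\log(1+N)$ if $p=d/2$. Its authors ask whether this factor can be lowered to
$\sqrt{\log(1+N)}$ for general laws. Our main result gives the exact order in all cases.

\begin{thm}\label{main}
Let $d\ge1$ and $q>p>0$. For all $N\ge1$, with constants depending only on $p,d,q$,
$$
\sup_{M_q(\mu)\le1}\E[\cT_p(\mu_N,\mu)]\asymp
\begin{cases}
N^{-\theta}\log^{\lambda}(1+N)&\text{if $q>q_*$,}\\[2pt]
N^{-\theta}\log^{\lambda+\theta}(1+N)&\text{if $q=q_*$,}\\[2pt]
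N^{-(q-p)/q}&\text{if $q<q_*$.}
\end{cases}
$$
\end{thm}

When $p=d/2$, we have $q_*=d$ and the rates are the following.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&d=1&d=2&d\ge3\\ \hline
q>d&N^{-1/2}\log N&N^{-1/2}\sqrt{\log N}&N^{-1/2}\\
q=d&N^{-1/2}\log^{3/2}N&N^{-1/2}\log N&N^{-1/2}\sqrt{\log N}
\end{array}
$$
Thus the improvement suggested in \cite{fg} fails if $d=1$, holds and is optimal if $d=2$, and if
$d\ge3$ the logarithm disappears altogether. For instance, every law on the unit ball of $\rr^4$
satisfies $\E[\cT_2(\mu_N,\mu)]\le CN^{-1/2}$, with an absolute constant $C$.

\vip

Theorem \ref{main} follows from a more precise statement, in which the whole tail is prescribed.

\begin{thm}\label{profile}
Let $d\ge1$ and $p>0$. For all profiles $a$ and all $N\ge1$,
$$
\sup_{\mu\in\cP_a}\E[\cT_p(\mu_N,\mu)]\asymp R_N(a),\qquad\text{where}\quad
R_t(a):=\sum_{n\ge0}2^{pn}a_n\,r(ta_n).
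$$
The lower bound is achieved by a law in $\cP_a$ that does not depend on $N$.
\end{thm}

Since $a_nr(Na_n)/r(N)$ is at most $Ca_n^{1-\theta}$ and tends to $a_n^{1-\theta}$, all the laws of
$\cP_a$ converge at rate $r(N)$ if and only if $\sum_n2^{pn}a_n^{1-\theta}<\infty$.

\vip

In the critical case, we can also say how the constant in front of $N^{-1/2}$ depends on $\mu$.
For $\mu$ with compact support $E$, let $\cF$ be the set of functions on $E$ such that
$|f(x)-f(y)|\le|x-y|^p$. Let $\G$ be the centered Gaussian process on $L^2(\mu)$ with covariance
$\mu(fg)-\mu(f)\mu(g)$, and put
$$
\Gamma(\mu):=\sup\Big\{\E\Big[\max_{f\in\cF'}\G(f)\Big]\;:\;\cF'\subset\cF\text{ finite}\Big\}.
$$

\begin{thm}\label{fixed}
Let $d\ge3$ and $p=d/2$. Let $\mu$ be compactly supported and let $\varrho$ be the density of its
absolutely continuous part. Then
$$
\liminf_{N\to\infty}\sqrt N\,\E[\cT_p(\mu_N,\mu)]\asymp
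\limsup_{N\to\infty}\sqrt N\,\E[\cT_p(\mu_N,\mu)]\asymp\int\sqrt{\varrho}\;+\Gamma(\mu).
$$
If $\mu$ is singular, then $\sqrt N\,\E[\cT_p(\mu_N,\mu)]$ converges to $\Gamma(\mu)$.
\end{thm}

The term $\Gamma(\mu)$ accounts for the gaps in the support. As $p>1$, it vanishes if any two
points of $E$ are joined in $E$ by a curve of finite length.

\subsection{Concentration inequalities}

It is suggested in \cite{fg} that $\cT_p(\mu_N,\mu)$ should fluctuate roughly like the average of
the $|X_i|^p$. The next theorem makes this precise. Let $(\xi_i)$ be independent uniform signs,
independent of everything else, and set
$$
S_N:=\frac1N\sum_{i=1}^N\xi_i|X_i|^p,\qquad S_N(a):=\frac1N\sum_{i=1}^N\xi_i2^{pn_i},
$$
where $n_1,n_2,\dots$ are independent with law $a$.

\begin{thm}\label{dev}
(a) For $\delta\in(0,1]$, there is $L$, depending only on $p,\delta$, such that for all $\mu$ with
$M_p(\mu)<\infty$, all $N\ge1$ and all nondecreasing convex $\varphi:\rr\to[0,\infty)$,
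$$
\E\Big[\varphi\Big(\cT_p(\mu_N,\mu)-(1+\delta)\E[\cT_p(\mu_N,\mu)]\Big)\Big]\le\E[\varphi(LS_N)].
$$
(b) For all profiles $a$, all $N\ge1$ and all $s\ge1$, with constants independent of $s$,
$$
\sup_{\mu\in\cP_a}\|\cT_p(\mu_N,\mu)\|_{L^s}\asymp R_N(a)+\|S_N(a)\|_{L^s}.
$$
\end{thm}

\begin{cor}\label{tails}
Set $m_N:=\E[\cT_p(\mu_N,\mu)]$. For all $N\ge1$ and $x>0$, the probability
$\P(\cT_p(\mu_N,\mu)\ge2m_N+x)$ is at most
$$
C\begin{cases}
e^{-cNx^2}\indiq_{\{x\le1\}}+e^{-cNx^{\alpha/p}}\indiq_{\{x>1\}}
&\text{if $\cE_{\alpha,\gamma}(\mu)<\infty$ with $\alpha\ge p$, $\gamma>0$,}\\[2pt]
e^{-cNx^2}+e^{-c(Nx)^{\alpha/p}}
&\text{if $\cE_{\alpha,\gamma}(\mu)<\infty$ with $\alpha\in(0,p)$, $\gamma>0$,}\\[2pt]
e^{-cNx^2}+N(Nx)^{-q/p}&\text{if $M_q(\mu)<\infty$ with $q>2p$,}\\[2pt]
N(Nx)^{-q/p}&\text{if $M_q(\mu)<\infty$ with $q\in(p,2p]$.}
\end{cases}
$$
Here $C,c$ depend only on $p$ and on $\alpha,\gamma,\cE_{\alpha,\gamma}(\mu)$, or on $p$ and on
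$q,M_q(\mu)$.
\end{cor}

In the first three cases, $m_N\le Cr(N)$ by Theorem \ref{main}. Hence, if $p=d/2$ and $d\ge3$, the
shift $2m_N$ can be dropped in these cases after changing the constants, since the bounds are
trivial when $Nx^2$ is bounded. Compared with \cite[Theorem 2]{fg}, there is no loss of $\e$ in
the exponents, no logarithm when $p=d/2$ and $d\geq 3$, and the case $\alpha=p$ is included.

\subsection{Comments}

When $p\ne d/2$ and $q\ne q_*$, or when $q<q_*$, the upper bound of Theorem \ref{main} is that of
\cite{fg}, which builds on Dereich-Scheutzow-Schottstedt \cite{dss}. For $p\ne d/2$, the case
$q=q_*$ needs no new idea, and bounds in terms of the tail of $|X_1|$ were given by
Dedecker-Merlev\`ede \cite{dm}. For $(d,p)=(2,1)$, the rate is that of Ajtai-Koml\'os-Tusn\'ady
\cite{akt}. Its extension to all compactly supported laws is also known, see Talagrand \cite{t} and
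Bobkov-Ledoux \cite{bl}, whose proof we use.

\vip

The main novelty is the case $p=d/2$, $d\ge3$. The rate $N^{-1/2}$ was known for regular laws such
as the uniform one, see Goldman-Trevisan \cite{gt1}. For general laws, all the bounds we know of
contain the factor $\log N$, see Fournier \cite{f}, Dedecker-Fischer-Michel \cite{dfm} and
Kato-Wang \cite{kw}. Covering numbers alone cannot remove it. Indeed, $[0,1]$ with the distance
$|x-y|^{1/(2p)}$ has covering dimension $2p$, and its cost of order $p$ is our $\cT_{1/2}$, for
which the full logarithm is needed. For the uniform law on $[0,1]$, this order $N^{-1/2}\log N$ was
conjectured by Caracciolo-D'Achille-Erba-Sportiello \cite{cdes}. Goldman and Trevisan \cite{gt2}
prove a lower bound in $\sqrt{\log N/N}$ and describe it as the true order; Lemma \ref{low} below
shows that the cost is larger.

\vip

Here is why the logarithm disappears when $p=d/2>1$. The dyadic coupling of \cite{dss} pays
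$N^{-1/2}$ at each of $\log N$ scales. In a cube where $\mu$ looks uniform, mass can be relayed
through many short moves, which is much cheaper because $p>1$. In a cube where $\mu$ does not look
uniform, the Hellinger affinity between $\mu$ and Lebesgue measure decreases when the partition is
refined. The affinity lies in $[0,1]$, so the cost of the latter cubes is a telescoping sum. The
gain from short moves is classical for densities bounded below, see e.g.\ Peyre \cite{pe}, and the
combination of a stopping time with a packing estimate is inspired by the corona decompositions of
harmonic analysis, see David-Semmes \cite{ds}.

\vip

Theorem \ref{fixed} is a critical counterpart of the asymptotics of \cite{dss} and
Barthe-Bordenave \cite{bb} for $p<d/2$. Gaussian suprema like $\Gamma(\mu)$ appear in the limit
theorems of Hundrieser-Klatt-Munk-Staudt \cite{hkms}. We do not prove that the limit exists when
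$\varrho\ne0$.

\vip

Concerning deviations, concentration around the mean was obtained by Weed-Bach \cite{wb} for
bounded supports and by Lei \cite{l} under Bernstein-type conditions. The loss of $\e$ under
polynomial moments was removed in \cite{dm}, see also \cite{dfm} and Larsson-Park-Wiesel
\cite{lpw}. The point of Theorem \ref{dev} is that it is optimal for all tails at once. The
symmetrization in its proof is that of Kontorovich \cite{k}.

\subsection{Plan of the paper}

Section \ref{coupling} contains the deterministic estimates. We treat compactly supported laws in
Section \ref{compact} and prove Theorems \ref{main} and \ref{profile} in Section \ref{noncompact}.
Theorem \ref{fixed} is checked in Section \ref{secfixed}, and the concentration inequalities in
Section \ref{secdev}. Section \ref{dep} extends the upper bounds in expectation to dependent
samples.

\section{Coupling}\label{coupling}

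\begin{nota}
Let $K:=(0,1]^d$ and let $\cQ_j$ be its partition into $2^{dj}$ half-open dyadic cubes. A cube
$Q\in\cQ_j$ has \emph{level} $j$, side $\ell_Q=2^{-j}$ and volume $|Q|$. Its \emph{children} are
the $2^d$ cubes of $\cQ_{j+1}$ that it contains. For $\mu\in\cP(K)$ and $\mu(Q)>0$, we put
$f_Q:=\mu(f\indiq_Q)/\mu(Q)$, and we denote by $\mu_Q\in\cP(K)$ the image of $\mu(\cdot\,|Q)$ by
the homothety mapping $Q$ onto $K$. We introduce the Hellinger affinities
$$
H_j(\mu):=\sum_{Q\in\cQ_j}\sqrt{\mu(Q)|Q|}
=1-\frac12\sum_{Q\in\cQ_j}\big(\sqrt{\mu(Q)}-\sqrt{|Q|}\big)^2\in[0,1]
$$
and, when $p>1$,
$$
\beta(\mu):=\sum_{j\ge1}2^{-(p-1)j}\,(1-H_j(\mu)).
$$
\end{nota}

We also use $\cT_p$ for two finite measures with the same mass. We first collect known facts.

\begin{lem}\label{facts}
(a) $\cT_p(\sum_i\nu_i,\sum_i\mu_i)\le\sum_i\cT_p(\nu_i,\mu_i)$ and
$\cT_p(\nu,\mu)\le2^p\int|x|^p|\nu-\mu|(dx)$.

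(b) For $\delta\in(0,1]$, $\cT_p(\nu,\mu)\le(1+\delta)\cT_p(\nu',\mu)+C_{p,\delta}\cT_p(\nu,\nu')$.

(c) Let $E$ be compact with diameter $D$. There is a compact set $\cA(E)\subset C(E)^2$ of pairs
$(f,g)$, containing $(0,0)$, such that each pair satisfies
$$
0\le f\le g\le D^p\quad\text{and}\quad f(x)-g(y)\le|x-y|^p\quad\text{for all $x,y\in E$,}
$$
and such that $\cT_p(\nu,\mu)=\max_{(f,g)\in\cA(E)}[\nu(f)-\mu(g)]$ for all $\nu,\mu\in\cP(E)$.

(d) For $\nu,\mu\in\cP(K)$,
$\cT_p(\nu,\mu)\le C\sum_{j\ge1}2^{-pj}\sum_{Q\in\cQ_j}|\nu(Q)-\mu(Q)|$.
\end{lem}

\begin{proof}
For (a), add the couplings, respectively leave $\nu\wedge\mu$ in place. For (b), glue two couplings
and use that $(u+v)^p\le(1+\delta)u^p+C_{p,\delta}v^p$. Point (c) is Kantorovich duality
\cite[Theorem 1.3]{v}. Given a bounded continuous dual pair, replace $g$ by
$\max_x[f(x)-|x-\cdot|^p]$, add a constant to both functions so that $\min g=0$, and then replace
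$f$ by $\min_y[g(y)+|\cdot-y|^p]$. The resulting pairs satisfy the stated bounds and are
equicontinuous, and we let $\cA(E)$ be the closure of the set they form. Point (d) is
\cite[Lemma 5]{fg}, which comes from \cite[Lemma 2]{dss}.
\end{proof}

The next lemma is our main tool. It improves on the trivial bound $C\e$ when $\beta(\mu)$ is small,
although $\mu$ may be singular and may have holes at every scale.

\begin{lem}\label{key}
Let $p>1$, $\mu\in\cP(K)$ and $\e\in(0,1]$. If $u$ is a Borel function such that $|u|\le\e$ and
$\mu(u)=0$, then
$$
\cT_p((1+u)\mu,\mu)\le C\big(\e^p+\e\,\beta(\mu)\big).
$$
\end{lem}

\begin{proof}
Fix $(f,g)\in\cA([0,1]^d)$ and put $v:=g-f\ge0$. We will show that for all integers $k\ge0$,
\begin{equation}\label{poinc}
\inf_{z\in\rr}\mu(|f-z|)\le C_0\big(2^k\mu(v)+2^{-(p-1)k}+\beta(\mu)\big),
\end{equation}
with $C_0$ depending only on $p,d$.

\vip
{\bf Step 1.} Call a dyadic cube $R$ \emph{regular} if $|R|/2\le\mu(R)\le2|R|$. Starting from $K$,
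which is regular, we split a cube into its children whenever its level is less than $k$ and all its
children are regular. This produces a partition $\cS$ of $K$ into regular cubes of level at most
$k$.

If $R\in\cS\cap\cQ_j$ with $j<k$, then $R$ has a child $F$ that is not regular, whence
$$
\big(\sqrt{\mu(F)}-\sqrt{|F|}\big)^2\ge(1-2^{-1/2})^2|F|\ge c|R|.
$$
Thus $\sum_{R\in\cS\cap\cQ_j}|R|\le C(1-H_{j+1}(\mu))$ for $j<k$, and
\begin{equation}\label{V}
V:=\sum_{R\in\cS}\ell_R^{p-1}|R|\le2^{-(p-1)k}+C\beta(\mu).
\end{equation}

{\bf Step 2.} Let $\phi:=\sum_{R\in\cS}f_R\indiq_R$. For $x\in R\in\cS$, we average the inequality
$f(x)\le g(y)+|x-y|^p$ over $y\in R$ and get $f(x)-f_R\le v_R+C\ell_R^p$. Since $\mu(f-\phi)=0$,
$$
\mu(|f-\phi|)=2\mu((f-\phi)_+)\le2\sum_{R\in\cS}\mu(R)(v_R+C\ell_R^p)\le2\mu(v)+CV.
$$

{\bf Step 3.} For distinct $R,R'\in\cS$, let $s(R,R')$ be the $(d-1)$-dimensional measure of their
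common boundary, so that $\sum_{R'}s(R,R')\le2d\,\ell_R^{d-1}$. If $s(R,R')>0$, averaging over
$x\in R$ and $y\in R'$ gives $f_R-f_{R'}\le v_{R'}+C(\ell_R^p+\ell_{R'}^p)$. The same holds with
$R$ and $R'$ exchanged.

Let $z:=\int_K\phi(x)dx$. Since the cubes of $\cS$ are regular,
$$
\mu(|\phi-z|)\le2\int_K\!\int_K|\phi(x)-\phi(y)|\,dx\,dy
\le2\sum_{\{R,R'\}}s(R,R')\,|f_R-f_{R'}|.
$$
The last inequality is the $L^1$ Poincar\'e inequality: go from $x$ to $y$ by changing one
coordinate at a time, and bound each increment by the sum of the absolute jumps of $\phi$ along the
corresponding line. Using $\ell_R^{d-1}\le2^k|R|\le2^{k+1}\mu(R)$, we deduce that
$$
\mu(|\phi-z|)\le C\sum_{R\in\cS}\ell_R^{d-1}(v_R+\ell_R^p)\le C2^k\mu(v)+CV.
$$
Together with Step 2 and \eqref{V}, this proves \eqref{poinc}.

\vip
{\bf Step 4.} If $C_0\e>1$, the lemma is trivial, since $K$ is bounded. Otherwise, choose $k\ge0$
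such that $1/2<C_0\e2^k\le1$. Since $\mu(u)=0$, \eqref{poinc} gives
$$
\mu((1+u)f)-\mu(g)=\mu(uf)-\mu(v)\le\e\inf_z\mu(|f-z|)-\mu(v)
\le C_0\e\big(2^{-(p-1)k}+\beta(\mu)\big).
$$
As $2^{-k}\le2C_0\e$, we conclude by Lemma \ref{facts}-(c).
\end{proof}

We next show that, whatever $\mu$ is, $\beta(\mu_Q)$ is small for most cubes. From now on, cubes of
zero $\mu$-measure are omitted from the sums.

\begin{lem}\label{pack}
If $p>1$, then $\sum_{j\ge0}\sum_{Q\in\cQ_j}\sqrt{\mu(Q)|Q|}\,\beta(\mu_Q)\le C$ for all
$\mu\in\cP(K)$.
\end{lem}

\begin{proof}
By definition, $\sum_{Q\in\cQ_j}\sqrt{\mu(Q)|Q|}\,H_i(\mu_Q)=H_{j+i}(\mu)$. Hence the sum over the
levels $j<J$ equals
$$
\sum_{i\ge1}2^{-(p-1)i}\sum_{j=0}^{J-1}\big(H_j(\mu)-H_{j+i}(\mu)\big)
=\sum_{i\ge1}2^{-(p-1)i}\sum_{j=0}^{i-1}\big(H_j(\mu)-H_{j+J}(\mu)\big).
$$
This is at most $\sum_{i\ge1}i2^{-(p-1)i}$, for every $J$.
\end{proof}

\section{Moment estimates in the compact case}\label{compact}

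Only second moments are needed. The assumption below holds for $\nu=\mu_N$ and $t=N$.

\begin{prop}\label{comp}
Let $t>0$, $\mu\in\cP(K)$, and let $\nu$ be a random element of $\cP(K)$ such that
$\E[|\nu(f)-\mu(f)|^2]\le\mu(f^2)/t$ for all bounded Borel $f$. Then $\E[\cT_p(\nu,\mu)]\le Cr(t)$.
\end{prop}

\begin{proof}
We may assume that $t\ge1$. Put $\sigma:=\nu-\mu$ and define $J\ge0$ by $2^{dJ}\le t<2^{d(J+1)}$.

\vip
{\bf Case 1: $p\ne d/2$ or $d=1$.} We argue as in \cite{fg}. By the Cauchy-Schwarz inequality,
$\sum_{Q\in\cQ_j}\E|\sigma(Q)|\le\min\{2,2^{dj/2}t^{-1/2}\}$. Thus Lemma \ref{facts}-(d) gives
$$
\E[\cT_p(\nu,\mu)]\le Ct^{-1/2}\sum_{j=1}^J2^{(d/2-p)j}+C2^{-pJ}\le Cr(t).
$$

{\bf Case 2: $d=2$ and $p=1$.} We follow \cite{bl}. A $1$-Lipschitz function $f$ on $[0,1]^2$
extends by reflections to a $1$-Lipschitz function that is $2$-periodic in each variable. Its
Fourier coefficients $\hat f_m$ on the basis $e_m(x)=e^{i\pi m\cdot x}$, $m\in\mathbb Z^2$, satisfy
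$\sum_m\pi^2|m|^2|\hat f_m|^2\le1$. Convolution with the Gaussian law of covariance $I/t$ changes
$f$ by at most $\sqrt{2/t}$ and multiplies $\hat f_m$ by $e^{-\pi^2|m|^2/(2t)}$. By the
Kantorovich-Rubinstein formula and the Cauchy-Schwarz inequality,
$$
\cT_1(\nu,\mu)\le2\sqrt{2/t}
+\Big(\sum_{m\ne0}\frac{e^{-\pi^2|m|^2/t}}{\pi^2|m|^2}\,|\sigma(e_m)|^2\Big)^{1/2}.
$$
Since $\E[|\sigma(e_m)|^2]\le1/t$, the expectation is at most $C\sqrt{\log(1+t)/t}$.

\vip
{\bf Case 3: $d\ge3$ and $p=d/2$.} Note that $p-1\ge1/2$ and $\ell_Q^p=\sqrt{|Q|}$. Almost surely,
$\nu$ charges no dyadic cube of zero $\mu$-measure.

\vip
{\it Step 3.1: decomposition.} Let $\cQ$ be the set of cubes of positive $\mu$-measure and of level
less than $J$. For $Q\in\cQ$ of level $j$, we set $\beta_Q:=\beta(\mu_Q)$, $w_Q:=2^{j-J}$ and
$$
u_Q:=\sum_{F\text{ child of }Q}\Big(\frac{\sigma(F)}{\mu(F)}-\frac{\sigma(Q)}{\mu(Q)}\Big)\indiq_F,
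\qquad\zeta_Q:=\mu(|u_Q|),\qquad\e_Q:=\frac{2^{d+1}\zeta_Q}{w_Q\,\mu(Q)}.
$$
We have $\mu(u_Q)=0$ and $\zeta_Q\le2\sum_{F\text{ child of }Q}|\sigma(F)|$, whence
\begin{equation}\label{zeta}
\E[\zeta_Q^2]\le2^{d+2}\mu(Q)/t.
\end{equation}
Since $\sigma(K)=0$, telescoping shows that $\nu$ and $(1+\sum_{Q\in\cQ}u_Q)\mu$ give the same mass
to each cube of level at most $J$.

We say that $Q\in\cQ$ is \emph{good} if $\e_Q\le1$ and if each of its $2^d$ children $F$ satisfies
$\mu(F)\ge2^{-d-1}\mu(Q)$. Otherwise $Q$ is \emph{bad}. If $Q$ is good, then on each child $F$ we
have $|u_Q|\le\zeta_Q/\mu(F)\le\e_Qw_Q\le w_Q$. Since $\sum_{Q\in\cQ}w_Q\indiq_Q\le1$,
$$
\nu':=\Big(1+\sum_{Q\text{ good}}u_Q\Big)\mu
$$
is a probability measure.

\vip
{\it Step 3.2: good cubes.} Each good cube uses its own fraction $w_Q$ of $\mu$ to relay mass. More
precisely, with the nonnegative measure $\mu^0:=(1-\sum_{Q\text{ good}}w_Q\indiq_Q)\mu$,
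$$
\nu'=\mu^0+\sum_{Q\text{ good}}(w_Q\indiq_Q+u_Q)\mu,\qquad
\mu=\mu^0+\sum_{Q\text{ good}}w_Q\indiq_Q\,\mu.
$$
We use Lemma \ref{facts}-(a), and then Lemma \ref{key} for $\mu_Q$ and the rescaled function
$u_Q/w_Q$. This gives
$$
\cT_p(\nu',\mu)\le C\sum_{Q\text{ good}}w_Q\mu(Q)\ell_Q^p\big(\e_Q^p+\e_Q\beta_Q\big)
\le C\sum_{Q\text{ good}}\ell_Q^p\zeta_Q\big(\e_Q^{1/2}+\beta_Q\big).
$$

{\it Step 3.3: bad cubes.} If $F\in\cQ_i$ with $i\le J$, then
$\nu(F)-\nu'(F)=\sum_{Q\text{ bad}}\mu(u_Q\indiq_F)$. The cubes $Q$ of level at least $i$ do not
contribute, because $\mu(u_Q)=0$. For the levels $i>J$, we simply use
$\sum_{F\in\cQ_i}|\nu(F)-\nu'(F)|\le2$. By Lemma \ref{facts}-(d),
$$
\cT_p(\nu,\nu')\le C2^{-pJ}+C\sum_{Q\text{ bad}}\ell_Q^p\zeta_Q.
$$
If $Q$ is bad, then either $\e_Q>1$, or some $F\in\cQ_1$ satisfies $\mu_Q(F)<|F|/2$, which implies
$1-H_1(\mu_Q)\ge c$. In both cases, $\e_Q^{1/2}+\beta_Q\ge c$. By Step 3.2 and Lemma
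\ref{facts}-(b),
$$
\cT_p(\nu,\mu)\le Ct^{-1/2}+C\sum_{Q\in\cQ}\sqrt{|Q|}\,\zeta_Q\beta_Q
+C\sum_{Q\in\cQ}\sqrt{|Q|}\,\zeta_Q\e_Q^{1/2}.
$$

{\it Step 3.4: conclusion.} The $\beta_Q$ are deterministic. By \eqref{zeta} and Lemma \ref{pack},
the first sum has expectation at most
$$
Ct^{-1/2}\sum_{Q\in\cQ}\sqrt{\mu(Q)|Q|}\,\beta_Q\le Ct^{-1/2}.
$$
Next, \eqref{zeta} gives $\E[\zeta_Q\e_Q^{1/2}]\le Cw_Q^{-1/2}\mu(Q)^{1/4}t^{-3/4}$, and
$\sum_{Q\in\cQ_j}\mu(Q)^{1/4}\le2^{3dj/4}$ by H\"older's inequality. Since $t\ge2^{dJ}$, the second
sum has expectation at most
$$
Ct^{-3/4}\sum_{j<J}2^{(J-j)/2}\,2^{dj/4}\le Ct^{-1/2}\sum_{j<J}2^{-(d-2)(J-j)/4}\le Ct^{-1/2},
$$
because $d\ge3$.
\end{proof}

The function $r$ cannot be improved.

\begin{lem}\label{low}
There is $\pi\in\cP(K)$ whose empirical measures satisfy $\E[\cT_p(\pi_k,\pi)]\ge cr(k)$ for all
$k\ge1$.
\end{lem}

\begin{proof}
If $p\ge d/2$ and $\lambda=0$, take $\pi$ uniform on two points. The cost is then a multiple of
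$|Z/k-1/2|$ with $Z$ Binomial$(k,1/2)$, and its mean is of order $k^{-1/2}$. In all the other
cases, take Lebesgue measure on $K$.

If $p<d/2$, the $k$ balls of radius $ck^{-1/d}$ centered at the sample points cover at most half of
$K$, so that $\cT_p(\pi_k,\pi)\ge ck^{-p/d}$.

If $(d,p)=(2,1)$, it is shown in \cite{akt} that two independent copies of $\pi_k$ are at
$\cT_1$-distance at least $c\sqrt{\log k/k}$ with probability tending to $1$. The claim follows
from the triangle inequality for large $k$, and the cost is positive for each fixed $k$.

Let finally $(d,p)=(1,1/2)$. We use the Schauder basis, as in Ciesielski \cite{c}. For a dyadic
interval $I$, let $\Lambda_I(x):={\rm dist}(x,\rr\setminus I)/|I|$ and
$Z_I:=\pi_k(\Lambda_I)-\pi(\Lambda_I)$. Set
$$
f_j:=2^{-j/2}\sum_{I\in\cQ_j}{\rm sign}(Z_I)\Lambda_I,\qquad f:=\sum_{j\,:\,2^j\le k}f_j.
$$
Each $f_j$ is bounded by $2^{-j/2}/2$ and is $2^{j/2}$-Lipschitz. Hence
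$$
|f(x)-f(y)|\le\sum_{j\ge0}\min\{2^{-j/2},2^{j/2}|x-y|\}\le C|x-y|^{1/2},
$$
and $\cT_{1/2}(\pi_k,\pi)\ge c(\pi_k(f)-\pi(f))=c\sum_{2^j\le k}2^{-j/2}\sum_{I\in\cQ_j}|Z_I|$.
Now $\E[Z_I^2]=(|I|/12-|I|^2/16)/k\ge|I|/(48k)$ and, when $k|I|\ge1$,
$\E[Z_I^4]\le C(|I|^2/k^2+|I|/k^3)\le C(|I|/k)^2$. By H\"older's inequality,
$\E|Z_I|\ge\E[Z_I^2]^{3/2}\E[Z_I^4]^{-1/2}\ge c\sqrt{|I|/k}$. Thus each of the
$1+\lfloor\log_2k\rfloor$ levels contributes at least $ck^{-1/2}$.
\end{proof}

\section{Moment estimates in the non compact case}\label{noncompact}

We cut the space into the shells $B_n$, as in \cite{dss,fg}.

\begin{prop}\label{noncomp}
Let $t>0$, $\mu\in\cP_a$, and let $\nu$ be a random element of $\cP(\rd)$ such that
$\E[\nu(f)]=\mu(f)$ and $\Var\nu(f)\le\mu(f^2)/t$ for all bounded Borel $f$. Then
$\E[\cT_p(\nu,\mu)]\le CR_t(a)$.
\end{prop}

\begin{proof}
We may ignore the indices $n$ such that $a_n=0$. Put $\mu^n:=\mu(\cdot\,|B_n)$,
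$z_n:=\nu(B_n)/a_n$ and
$$
\nu^n:=\mu^n+\frac{\indiq_{B_n}\nu/a_n-z_n\mu^n}{\max\{z_n,1\}}.
$$
This is $\nu(\cdot\,|B_n)$ if $z_n\ge1$, and $\indiq_{B_n}\nu/a_n+(1-z_n)\mu^n$ otherwise. In both
cases $\nu^n\in\cP(B_n)$, and $\tilde\nu:=\sum_na_n\nu^n$ satisfies
$|\nu-\tilde\nu|(B_n)=|\nu(B_n)-a_n|$. By Lemma \ref{facts}-(a)-(b),
$$
\cT_p(\nu,\mu)\le C\sum_n2^{pn}|\nu(B_n)-a_n|+2\sum_na_n\cT_p(\nu^n,\mu^n).
$$
First, $\E|\nu(B_n)-a_n|\le\min\{2a_n,\sqrt{a_n/t}\}\le Ca_nr(ta_n)$. Next, for $f$ bounded and
$h:=(f-\mu^n(f))\indiq_{B_n}/a_n$, we have $|\nu^n(f)-\mu^n(f)|\le|\nu(h)|$, $\mu(h)=0$ and
$\mu(h^2)\le\mu^n(f^2)/a_n$. After rescaling $(-2^n,2^n]^d$ onto $K$, Proposition \ref{comp} thus
applies with $ta_n$ in place of $t$. It gives $\E[\cT_p(\nu^n,\mu^n)]\le C2^{pn}r(ta_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
The upper bound is Proposition \ref{noncomp} with $\nu=\mu_N$ and $t=N$. For the lower bound,
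consider the cubes $K_n:=(3\cdot2^{n-2},2^n]^d\subset B_n$, with diameters $D_n=\sqrt d\,2^{n-2}$.
If $m\ne n$, then $K_m$ and $K_n$ are at distance at least $\max\{D_m,D_n\}$. Let $\mu^n$ be the
law $\pi$ of Lemma \ref{low} rescaled onto $K_n$, and let $\mu:=\sum_na_n\mu^n\in\cP_a$. Put
$N_n:=N\mu_N(K_n)$.

If $N_n\ge1$, take an optimal pair for $\cT_p(\mu_N(\cdot\,|K_n),\mu^n)$ as in Lemma
\ref{facts}-(c), and subtract the same constant from both functions. We get $(f_n,g_n)$ with
$\mu^n(g_n)=0$ and $|f_n|,|g_n|\le D_n^p$. If $N_n=0$, take $f_n=g_n=0$. The functions
$f=\sum_nf_n\indiq_{K_n}$ and $g=\sum_ng_n\indiq_{K_n}$ satisfy $f(x)-g(y)\le2|x-y|^p$ on
$\bigcup_nK_n$. Therefore
$$
2\cT_p(\mu_N,\mu)\ge\mu_N(f)-\mu(g)=\sum_{n\,:\,N_n\ge1}\frac{N_n}N\,\cT_p(\mu_N(\cdot\,|K_n),\mu^n).
$$
Conditioning on $N_n$ and using Lemma \ref{low}, we find
$$
\E[\cT_p(\mu_N,\mu)]\ge c\sum_n2^{pn}\,\E\Big[\frac{N_n}Nr(N_n)\Big]
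=c\sum_n2^{pn}a_n\E[r(1+N_n')],
$$
where $N_n'$ is Binomial$(N-1,a_n)$. Since $\P(N_n'\le2Na_n)\ge1/2$ and $r(1+2t)\ge r(t)/2$, this
is at least $cR_N(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here the constants may depend on $q$. Put $n_N:=\lfloor(\log_2N)/q\rfloor$.

\vip
{\bf Step 1: upper bounds.} Let $M_q(\mu)\le1$, $a_n:=\mu(B_n)$ and $b_n:=2^{qn}a_n$, so that
$\sum_nb_n\le1+2^q$. We use $r\le1$ for $n>n_N$, and $r(t)\le t^{-\theta}\log^\lambda(e+t)$ for
$n\le n_N$. Since $p=(1-\theta)q_*$,
$$
R_N(a)\le CN^{-(q-p)/q}
+N^{-\theta}\sum_{n=0}^{n_N}2^{(1-\theta)(q_*-q)n}\,b_n^{1-\theta}\log^\lambda(e+Na_n).
$$
If $q\ge q_*$, then $(q-p)/q\ge\theta$, and we bound the logarithm by $\log(e+N)$. The remaining
sum is bounded if $q>q_*$. If $q=q_*$, it is at most $C(n_N+1)^\theta$ by H\"older's inequality.

If $q<q_*$, we use $Na_n\le C2^{q(n_N-n)}$ to bound the logarithm by $C(1+n_N-n)$. The sum is then
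at most $C2^{(1-\theta)(q_*-q)n_N}\le CN^{\theta-(q-p)/q}$. In each case, Theorem \ref{profile}
gives the announced bound.

\vip
{\bf Step 2: lower bounds.} If $\sum_n2^{qn}a_n\le2$, then $M_q\le2d^{q/2}$ on $\cP_a$. By scaling
and Theorem \ref{profile}, the supremum is at least $cR_N(a)$ for each such profile. The choice
$a_0=1$ settles the case $q>q_*$, as well as bounded values of $N$. Let now $N$ be large.

If $q<q_*$, take $a_{n_N}=1/N$ and $a_0=1-1/N$. Then $R_N(a)\ge c2^{pn_N}/N\ge cN^{-(q-p)/q}$.

If $q=q_*$, put $m:=\lfloor n_N/2\rfloor$, take $a_n=2^{-qn}/m$ for $1\le n\le m$, and give the
remaining mass to $a_0$. For these $n$, we have $Na_n\ge\sqrt N/m\ge N^{1/4}$. Hence
$$
R_N(a)\ge cN^{-\theta}(\log N)^\lambda\sum_{n=1}^m2^{pn}a_n^{1-\theta}
=cN^{-\theta}(\log N)^\lambda\,m^\theta,
$$
and $m\ge c\log N$.
\end{proof}

\section{A fixed law in the critical case}\label{secfixed}

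\begin{proof}[Proof of Theorem \ref{fixed}]
Since $p=d/2$, all the quantities involved scale in the same way under dilations. We may thus
assume that $E\subset K$. Put $m_N:=\E[\cT_p(\mu_N,\mu)]$.

\vip
{\bf Step 1: lower bounds.} For $\cF'\subset\cF$ finite,
$\cT_p(\mu_N,\mu)\ge\max_{f\in\cF'}[\mu_N(f)-\mu(f)]$. The central limit theorem, together with
boundedness in $L^2$, gives $\liminf\sqrt Nm_N\ge\Gamma(\mu)$.

We also have $\cT_p(\mu_N,\mu)\ge\int\min_{i\le N}|y-X_i|^p\varrho(y)dy$. Writing $B(y,\cdot)$ for
the Euclidean balls,
$$
\sqrt N\,\E\Big[\min_{i\le N}|y-X_i|^p\Big]
=\int_0^\infty\Big(1-\mu\big(B(y,(s^2/N)^{1/d})\big)\Big)^Nds.
$$
For Lebesgue-almost every $y$, the integrand tends to $\exp(-|B(0,1)|\varrho(y)s^2)$, by
differentiation of measures. Fatou's lemma gives $\liminf\sqrt Nm_N\ge c\int\sqrt\varrho$.

\vip
{\bf Step 2: small scales.} Fix $j\ge1$ and put
$\bar\mu_N:=\sum_{Q\in\cQ_j}\mu_N(Q)\mu(\cdot\,|Q)$. We condition on the numbers $N\mu_N(Q)$ and
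apply Proposition \ref{comp} in each cube. By Lemma \ref{facts}-(a),
$$
\E[\cT_p(\mu_N,\bar\mu_N)]\le C\sum_{Q\in\cQ_j}\sqrt{|Q|}\;\E\Big[\sqrt{\mu_N(Q)/N}\Big]
\le CN^{-1/2}H_j(\mu).
$$
Moreover $H_j(\mu)=\int_K\sqrt{\varrho_j}$, where
$\varrho_j:=\sum_{Q\in\cQ_j}\indiq_Q\mu(Q)/|Q|$. As $\varrho_j\to\varrho$ almost everywhere and
$\sqrt{\varrho_j}$ is bounded in $L^2$, we have $\lim_jH_j(\mu)=\int\sqrt\varrho$.

\vip
{\bf Step 3: large scales.} For $M>0$ and a vector $y=(y_Q)$ indexed by the cubes of $\cQ_j$ of
positive measure, let
$$
\Psi_M(y):=\max_{(f,g)\in\cA(E)}\Big[\sum_Qy_Qf_Q-M\mu(g-f)\Big].
$$
This function is nonnegative, Lipschitz in $y$ and nonincreasing in $M$. By Lemma \ref{facts}-(c),
$\sqrt N\cT_p(\bar\mu_N,\mu)=\Psi_{\sqrt N}(Y^N)$, where $Y^N_Q:=\sqrt N(\mu_N(Q)-\mu(Q))$. With
$Y_Q:=\G(\indiq_Q)$, the central limit theorem gives, for each $M$,
$$
\limsup_N\sqrt N\,\E[\cT_p(\bar\mu_N,\mu)]\le\E[\Psi_M(Y)].
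$$
For fixed $y$, the maximizers satisfy $\mu(g-f)=O(1/M)$. Their limit points in the compact set
$\cA(E)$ therefore satisfy $f=g$ on $E$, so that $f\in\cF$. By dominated convergence,
$\lim_M\E[\Psi_M(Y)]\le\E[\sup_{f\in\cF}\sum_QY_Qf_Q]$.

Finally, $\G(f-\sum_Qf_Q\indiq_Q)$ is uncorrelated with $Y$, whence
$\sum_QY_Qf_Q=\E[\G(f)|Y]$. By Jensen's inequality and the separability of $\cF$, we get
$\E[\sup_{f\in\cF}\sum_QY_Qf_Q]\le\Gamma(\mu)$.

\vip
{\bf Conclusion.} We use Lemma \ref{facts}-(b) and Steps 2 and 3, and let $j\to\infty$. For all
$\delta\in(0,1]$, this gives
$\limsup\sqrt Nm_N\le(1+\delta)\Gamma(\mu)+C_{d,\delta}\int\sqrt\varrho$. Together with Step 1,
this proves both assertions.
\end{proof}

\section{Concentration inequalities}\label{secdev}

\begin{proof}[Proof of Theorem \ref{dev}]
We first replace the cost by a comparable function whose increments are easy to control.

\vip
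{\bf Step 1.} For $x\in(\rd)^N$, let $F(x):=\cT_p(N^{-1}\sum_i\delta_{x_i},\mu)$, which is
continuous in $x$. On $\rd$, consider the distance
$\Delta(z,z'):=(|z|^p+|z'|^p)\indiq_{\{z\ne z'\}}$. By Lemma \ref{facts}-(b) and since
$|z-z'|^p\le2^p\Delta(z,z')$, there is $L=L(p,\delta)$ such that
$$
G(x):=\inf_{y\in(\rd)^N}\Big[(1+\delta)F(y)+\frac L{2N}\sum_{i=1}^N\Delta(x_i,y_i)\Big]
$$
satisfies $F\le G\le(1+\delta)F$. The function $G$ is Borel: it is the minimum, over the sets of
coordinates that are allowed to change, of finitely many upper semicontinuous functions. By the
triangle inequality,
\begin{equation}\label{lip}
|G(x)-G(x')|\le\frac L{2N}\sum_{i=1}^N\Delta(x_i,x_i').
\end{equation}
Put $G_i:=\E[G(X_1,\dots,X_N)|X_1,\dots,X_i]$. Then
$\cT_p(\mu_N,\mu)-(1+\delta)\E[\cT_p(\mu_N,\mu)]\le G_N-G_0$. To prove (a), it thus suffices to
show that $\E[\varphi(G_N-G_0)]\le\E[\varphi(LS_N)]$.

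\vip
{\bf Step 2.} Let $\psi\ge0$ be convex and let $h$ satisfy
$|h(z)-h(z')|\le\frac L{2N}(|z|^p+|z'|^p)$. Let $X,X'$ be independent with law $\mu$, and let $\xi$
be an independent sign. Then
\begin{align*}
\E[\psi(h(X)-\mu(h))]&\le\E\big[\psi\big(\xi(h(X)-h(X'))\big)\big]\\
&\le\E\Big[\psi\Big(\frac L{2N}\xi(|X|^p+|X'|^p)\Big)\Big]
\le\E\Big[\psi\Big(\frac LN\xi|X|^p\Big)\Big].
\end{align*}
We used successively Jensen's inequality and symmetry, the fact that $\psi(s)+\psi(-s)$ is
nondecreasing in $s\ge0$, and convexity.

By \eqref{lip}, conditionally on $X_1,\dots,X_{i-1}$, we have $G_i-G_{i-1}=h(X_i)-\mu(h)$ for such
a function $h$. Conditioning also on $(\xi_k,X_k)_{k>i}$, we see that
$$
\Phi_i:=\E\Big[\varphi\Big(G_i-G_0+\frac LN\sum_{k=i+1}^N\xi_k|X_k|^p\Big)\Big]
$$
satisfies $\Phi_i\le\Phi_{i-1}$. The inequality $\Phi_N\le\Phi_0$ proves (a).

\vip
{\bf Step 3.} We check (b). For $\mu\in\cP_a$, point (a) with $\delta=1$ and $\varphi(u)=(u_+)^s$,
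together with Theorem \ref{profile}, gives
$\|\cT_p(\mu_N,\mu)\|_{L^s}\le CR_N(a)+L\|S_N\|_{L^s}$. Since $|x|\le\sqrt d\,2^n$ on $B_n$, the
contraction principle for random signs yields $\|S_N\|_{L^s}\le d^{p/2}\|S_N(a)\|_{L^s}$.

Conversely, the supremum is at least $cR_N(a)$ by Theorem \ref{profile}. Consider also
$x_n:=(3\cdot2^{n-2},0,\dots,0)$ and $\mu:=\sum_na_n(\delta_{x_n}+\delta_{-x_n})/2\in\cP_a$. The
function defined by $f(\pm x_n)=\pm2^{pn}$ satisfies $\mu(f)=0$ and
$|f(x)-f(y)|\le2(8/3)^p|x-y|^p$ on the support of $\mu$. Hence $\cT_p(\mu_N,\mu)\ge c|\mu_N(f)|$,
and $\mu_N(f)$ has the law of $S_N(a)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tails}]
The variable $S_N$ is the average of the i.i.d.\ symmetric real variables $\xi_i|X_i|^p$. In each
of the four cases, $\P(S_N>x)$ satisfies the stated bound for all $x>0$. The first three are the
classical inequalities of Chernoff, Borovkov \cite{bo} and Fuk-Nagaev \cite{fn}, in the form
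recalled in \cite[Section 1.3]{fg}. The fourth follows from
$\E[|NS_N|^{q/p}]\le\E[(\sum_i|X_i|^{2p})^{q/(2p)}]\le NM_q(\mu)$.

Theorem \ref{dev}-(a), with $\delta=1$ and $\varphi(u)=(u-x/2)_+$, gives
$$
\P(\cT_p(\mu_N,\mu)\ge2m_N+x)\le\frac1y\int_y^\infty\P(S_N>s)\,ds,\qquad y:=\frac x{2L}.
$$
This averaging preserves the polynomial terms up to a constant, because $q/p>1$. The other terms
have the form $e^{-\chi(s)}$, with $\chi(s)/s^b$ nondecreasing for some $b>0$ depending only on
$\alpha/p$ (or $b=2$). If $\chi(y)\ge1$, then
$$
\frac1y\int_y^\infty e^{-\chi(s)}ds\le\int_1^\infty e^{-\chi(y)v^b}dv\le C_be^{-\chi(y)}.
$$
If $\chi(y)<1$, the claimed bound is trivial. Replacing $y$ by $x$ only changes the constants.
\end{proof}

\section{The dependent case}\label{dep}

The following result sharpens the estimate of \cite[Section 7.1]{fg}. It covers pairwise
independent sequences, as well as stationary $\rho$-mixing sequences with summable coefficients.

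\begin{thm}
Let $(X_i)_{i\ge1}$ have common law $\mu\in\cP_a$. Assume that
$\Cov(f(X_i),f(X_j))\le\rho_{|i-j|}\Var f(X_1)$ for all bounded Borel $f$ and all $i\ne j$, where
$\rho_k\ge0$ and $\kappa:=1+2\sum_{k\ge1}\rho_k<\infty$. Then
$\E[\cT_p(\mu_N,\mu)]\le C\kappa^\theta R_N(a)$. In particular, the upper bounds of Theorem
\ref{main} hold, up to the factor $\kappa^\theta$.
\end{thm}

\begin{proof}
We have $\Var\mu_N(f)\le\kappa\mu(f^2)/N$, so Proposition \ref{noncomp} applies with $t=N/\kappa$.
It remains to note that $r(s/\kappa)\le\kappa^\theta r(s)$ for all $s\ge0$, and to use Step 1 of
the proof of Theorem \ref{main}.
\end{proof}

\end{document}
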